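\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{table}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
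\DeclareMathOperator{\rk}{rk}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\PSU}{\mathit{PSU}}
\newcommand{\PSO}{\mathit{PSO}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\outf}{\Out_{\calf}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\title[Fusion systems with abelian subgroup of index $p$]
{Simple fusion systems over $p$-groups with abelian subgroup of index
$p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $p$, Oliver and Ruiz classified the simple fusion systems over
discrete $p$-toral groups which have an essential abelian subgroup $A$ of
index $p$ that is not elementary abelian. We give a short proof of their
two main theorems. It treats finite and infinite groups together, and does
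not rely on the earlier classification by Craven, Oliver, and Semeraro. The
possibilities for $A$ are first written down as modules over a group of
order $p$, and a single cohomological lemma then supplies the action of the
whole automizer.
\end{abstract}

\maketitle

A \emph{saturated fusion system} over a $p$-group $S$ is a category of
subgroups of $S$ and monomorphisms between them, subject to axioms which
imitate conjugation in a finite group with Sylow subgroup $S$. The notion
makes sense when $S$ is \emph{discrete $p$-toral}, that is, an extension of
a \emph{discrete $p$-torus} $(\Z/p^\infty)^n$ by a finite $p$-group, and it
then covers compact Lie groups and $p$-compact groups \cite{BLO1}. A
saturated fusion system is \emph{simple} if its only normal subsystems are
the trivial one and itself.

Let $p$ be odd, and let $\calf$ be a simple fusion system over a nonabelian
group $S$ with an abelian subgroup $A$ of index $p$. For finite $S$, Oliver
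\cite{Ol} determined these systems when $A$ is not essential. Craven,
Oliver, and Semeraro \cite{COS} described them in terms of the action of
$G=\autf(A)$ on $A$ when $A$ is essential, and listed the possible actions
when $A$ is elementary abelian. Oliver and Ruiz \cite{OR} completed the
classification. Their Theorem A (for finite $S$) and Theorem B (for infinite
$S$) say that if $A$ is essential and not elementary abelian, then $\calf$
is determined by the $\F_pG$-module $\Omega_1(A)$ and a few further
invariants. They also say which invariants occur, and which of the infinite
systems come from compact Lie groups or $p$-compact groups.

We reprove these two theorems. Our Theorem \ref{ThA}, at the end of Section
\ref{s:simple}, contains Theorems A and B(a,b) of \cite{OR}. Our Theorem
\ref{ThB}, at the end of Section \ref{s:pcg}, is their Theorem B(c). Section
\ref{s:examples} translates between the two formulations. It also shows by
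example that two details of the finite statement have to be made precise:
the set of essential subgroups must satisfy an invariance condition, and a
parameter in $\F_p$ must be counted among the invariants.

Three things make the proof shorter. Let $U$ be a Sylow $p$-subgroup of
$G$; it has order $p$.
\begin{enumerate}[\bf 1.]
\item The structure of $A$ as a $U$-module comes from one dichotomy
(Proposition \ref{p:structure}). Either $|Z(S)|=p$, and $A$ is uniserial; or
$\Omega_1(A)$ is a simple $\F_pG$-module, and $A$ is homocyclic or a torus.
This replaces the case analysis in \cite[4.7--4.9]{OR}, as well as the
separate analysis of infinite $A$.

\item To construct $A$ as a $G$-module, it suffices to construct it as an
$N_G(U)$-module, where it is given by a formula (Lemma \ref{l:lift} and
Proposition \ref{p:modules}). This replaces the constructions with
idempotents, lattices, and projective modules in \cite[3.4, 3.7, 3.8]{OR}
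and in the proof of Theorem A there.

\item The fusion systems are constructed, and their simplicity is decided,
only once. In \cite{OR}, this is done for infinite $S$, and quoted from
\cite[Theorem 2.8]{COS} for finite $S$.
\end{enumerate}

No result of \cite{Ol}, \cite{COS}, or \cite{OR} is assumed, but we owe
several ideas to those papers. The description of the essential subgroups
and the criterion for simplicity are theirs, as is the construction of
$\calf$ from $A\rtimes G$ and copies of $\SL_2(p)$. Lemma \ref{l:blocks} is
a variant of \cite[Proposition 3.7]{COS}. The transfer argument in Lemma
\ref{l:simple} comes from \cite[Lemma 1.9]{COS}, and the averaging argument
in Proposition \ref{p:modules} from \cite[Proposition 3.9]{OR}. Lemma
\ref{l:lift} is standard obstruction theory combined with the stable
elements theorem, which was applied to $\textup{Ext}^1$ in \cite[Lemma
3.4]{OR}. Section \ref{s:pcg} follows the outline in \cite{OR}. We do not
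discuss the linear torsion groups mentioned alongside Theorem B(c) there;
for these, see \cite{BLO3}. All numbered references to \cite{OR} are to the
arXiv version.

Throughout, $p$ is an odd prime and $\omega$ is a generator of
$\F_p^\times$. We write $A$ additively, set $\Omega_j(A)=\{a\in
A\mid p^ja=0\}$, and let $c_g$ denote conjugation by $g$. Some standard
facts about groups are collected in the appendix.

\section{Background}\label{s:background}

We use the terminology of \cite{AKO} and \cite{BLO1,BLO2}. In a saturated
fusion system $\calf$ over $S$, each group $\outf(P)$ is finite, and each
fully normalized subgroup $P$ is \emph{fully automized} ($\Out_S(P)$ is a
Sylow $p$-subgroup of $\outf(P)$) and \emph{receptive}. The latter means
that each $\calf$-isomorphism $\varphi\colon P'\to P$ extends in $\calf$ to
the group of all $g\in N_S(P')$ with $\varphi c_g\varphi^{-1}\in\Aut_S(P)$;
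we call this the extension axiom. A subgroup $P$ is \emph{centric} if all of
its $\calf$-conjugates contain their centralizers, and \emph{radical} if
$O_p(\outf(P))=1$. It is \emph{essential} if it is centric and fully
normalized, and $\outf(P)$ has a strongly $p$-embedded subgroup. Essential
subgroups are radical. When $\outf(P)$ has Sylow $p$-subgroups of order $p$,
it has a strongly $p$-embedded subgroup exactly when they are not normal.

\begin{Thm}[{\cite[Theorem 3.6]{BLO1}}]\label{t:AFT}
Each morphism in a saturated fusion system is a composite of restrictions
of automorphisms of fully normalized, centric, radical subgroups.
\end{Thm}

The next statement involves the operation $P\mapsto P^\bullet$ of
\cite[\S\,3]{BLO2}. We need to know only that $P^\bullet=P$ when $S$ is
finite, and that if the identity component $A$ of $S$ has index $p$ and
$G=\autf(A)$ is finite, then
\[ P\le P^\bullet\le P\cdot C_A\bigl(C_G(\gen{g^p\mid g\in P})\bigr). \]

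\begin{Thm}[{special case of \cite[Theorem 4.2]{BLO2}}]\label{t:sat}
Let $\calf$ be a fusion system over a discrete $p$-toral group $S$, in which
the identity component of $S$ has finite automizer. Let $\calk$ be a family
of subgroups, invariant under $\calf$-conjugacy and with no infinite
ascending chain. Assume that
\begin{enumerate}[\rm(i)]
\item $\calf$ is generated by automorphisms of members of $\calk$;
\item each $P\in\calk$ is fully automized and receptive, and $P^\bullet=P$;
and
\item $O_p(\outf(Y))\cap\Out_S(Y)\ne1$ for each centric subgroup
$Y\notin\calk$.
\end{enumerate}
Then $\calf$ is saturated.
\end{Thm}

A saturated subsystem $\cale\le\calf$ over $T$ is \emph{normal} if $T$ is
strongly closed; $\autf(T)$ normalizes $\cale$; each $\calf$-morphism between
subgroups of $T$ is an $\cale$-morphism followed by an element of $\autf(T)$
(the Frattini condition); and each element of $\Aut_\cale(T)$ extends to some
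$\beta\in\autf(TC_S(T))$ with $[\beta,C_S(T)]\le Z(T)$. The second and third
conditions imply that $\Aut_\cale(P)\nsg\autf(P)$ for all $P\le T$.

\begin{Lem}\label{l:notsimple}
A saturated fusion system $\calf\ne\calf_S(S)$ over $S$ is not simple if
either
\begin{enumerate}[\rm(a)]
\item some subgroup $1\ne R<S$ is contained in $P$ and invariant under
$\autf(P)$ for each fully normalized, centric, radical subgroup $P$; or
\item $S$ is finite, and the focal subgroup $\gen{g^{-1}\varphi(g)\mid
g\in S,\ \varphi\in\Hom_\calf(\gen g,S)}$ is proper.
\end{enumerate}
\end{Lem}

\begin{proof}
In case (a), $\calf_R(R)$ is normal by Theorem \ref{t:AFT}. In case (b),
$O^p(\calf)$ is a proper nontrivial normal subsystem
\cite[I.7.4--I.7.5]{AKO}.
\end{proof}

\section{Essential subgroups in groups with abelian subgroup of index $p$}
\label{s:essential}

\begin{Not}\label{n:S}
Let $S$ be a nonabelian discrete $p$-toral group, possibly finite, with an
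abelian subgroup $A$ of index $p$. Set $U=\Aut_S(A)=\gen u$, and
\[ Z=Z(S)=C_A(U),\quad S'=(u-1)A,\quad Z_0=Z\cap S',\quad
Z_2=(u-1)^{-1}(Z)\le A. \]
Thus $u-1$ induces isomorphisms $A/Z\cong S'$ and $Z_2/Z\cong Z_0$. A
\emph{complement} is a subgroup $X\nleq A$ of order $p$, and $[X]$ is its
$A$-conjugacy class. Two complements $\gen x$ and $\gen{ax}$ (for $a\in A$)
are $A$-conjugate if and only if $a\in S'$. Set
\[ P_{-1}(X)=ZX,\quad Q_{-1}(X)=Z_0X,\qquad
P_0(X)=Z_2X,\quad Q_0(X)=(Z_2\cap S')X. \]
Given a saturated fusion system $\calf$ over $S$, let $\EE$ be the set of
its essential subgroups other than $A$, and let $\Theta_P$ be the normal
closure of $\Aut_S(P)$ in $\autf(P)$.
\end{Not}

\begin{Lem}\label{l:ess}
Let $P\notin\{A,S\}$ be fully normalized, centric, and radical. Then
$P\in\EE$, $|Z_0|=p$, and $\Theta_P/\Inn(P)\cong\SL_2(p)$. Set
$Q=[\Theta_P,P]$. There are $t\in\{-1,0\}$ (the \emph{type} of $P$) and a
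complement $X$ such that $P=P_t(X)$ and $Q=Q_t(X)$, and the following hold.
\begin{enumerate}[\rm(a)]
\item If $t=-1$, then $Q\cong C_p^2$, $P=D\times Q$, and $Z=D\times Z_0$,
where $D=C_P(\Theta_P)$.
\item If $t=0$, then $Q$ is extraspecial of order $p^3$ and exponent $p$,
and $\Theta_P$ is the group of all automorphisms of $P$ that centralize $Z$
and normalize $Q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $P$ is centric, $Z\le P\nleq A$. Set $B=P\cap A<A$. Then
$N_A(P)=(u-1)^{-1}(B)>B$, so $\Out_S(P)\cong N_A(P)/B$ is nontrivial. Also,
$N_A(P)$ centralizes $B$ and $P/B$. As $P$ is radical, Lemma
\ref{l:app}(a) shows that $B$ is not invariant under $\autf(P)$.

\step{Case 1:} Assume $P$ is nonabelian. Then $Z(P)=Z$ is the intersection
of $B$ with a second abelian subgroup of index $p$, so $P/Z\cong C_p^2$ and
$B\le Z_2$. The kernel of $\autf(P)\to\Aut(Z)\times\Aut(P/Z)$ is a normal
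$p$-subgroup containing $\Inn(P)$, and hence equals $\Inn(P)$. Conjugation by
$Z_2$ lies in this kernel, so $B=Z_2$, and $[P,P]=Z_0$ has order $p$. The
group $\Theta_P$ centralizes $Z$, and $\Theta_P/\Inn(P)\le\GL(P/Z)$ is
generated by its Sylow $p$-subgroups, of which there are several. So it is
$\SL_2(p)$.

Its central involution splits the abelian group $P/Z_0$ as $Z/Z_0\times
Q/Z_0$, where $Q=[\Theta_P,P]$ is nonabelian of order $p^3$. The $p$-th power
map $Q/Z_0\to Z_0$ is a $\Theta_P$-equivariant homomorphism, hence trivial.
Choose a complement $X\le Q$. Then $Q\cap A$ contains $[N_A(P),X]=Z_2\cap
S'\cong N_A(P)/Z$, which has order $p^2$. So $Q=Q_0(X)$. Finally, there are
only $p^2|\SL_2(p)|$ automorphisms of $P=ZQ$ that centralize $Z$ and
normalize $Q$, so all of them lie in $\Theta_P$.

\step{Case 2:} Assume $P$ is abelian. Then $B=Z$, and $T=\Aut_S(P)\cong Z_0$
is abelian, with $C_P(T)=Z$ and $[T,P]=Z_0$. By Lemma \ref{l:app}(c), there
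are Sylow $p$-subgroups $T_1,T_2$ of $\autf(P)$ with $T_1\cap T_2=1$. For any
such pair, $H=\gen{T_1,T_2}$ satisfies $O_p(H)=1$. So by Lemma
\ref{l:app}(a), the subgroups $C_P(T_i)$ of index $p$ are distinct, and if
$D$ is their intersection, then $H$ acts faithfully on $P/D\cong C_p^2$. Thus
$H\cong\SL_2(p)$ and $|T|=p$, and the central involution gives $P=D\times
[H,P]$.

Since $|T|=p$, this applies to any two distinct Sylow $p$-subgroups, and
shows that $T_1$ never centralizes $[T_2,P]$. Now fix $H\ge T$. Every Sylow
$p$-subgroup $T_1$ of $\autf(P)$ centralizes a subgroup of order $p$ in
$[H,P]\cong C_p^2$. That subgroup is $[T_2,P]$ for some Sylow subgroup $T_2$
of $H$, and hence $T_1=T_2$. So $H=\Theta_P$, and (a) follows, with $X$ any
subgroup of order $p$ in $Q$ other than $Z_0$.
\end{proof}

Since $Q\cap A\le S'$, the class $[X]$ is determined by $P$; we call it the
\emph{class} of $P$. Note also that by Theorem \ref{t:AFT} and Lemma
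\ref{l:ess}, $\calf$ is generated by the automorphisms of $S$ and of its
essential subgroups.

\begin{Lem}\label{l:extend}
No essential subgroup is properly contained in another. If $P\in\EE$, then
each element of $\autf(P)$ that normalizes $\Aut_S(P)$ extends to an element
of $\autf(S)$. In particular, $\autf(P)$ is generated by $\Theta_P$ and
restrictions of elements of $\autf(S)$.
\end{Lem}

\begin{proof}
Neither of $A$ and $P\in\EE$ contains the other. If $P<P'$ both lie in
$\EE$, then they have types $-1$ and $0$. So some element of $\Theta_{P'}$
sends $P$ to $Z_2<A$, and $P$ is not centric. This proves the first
statement.

An automorphism that normalizes $\Aut_S(P)$ extends to $N_S(P)>P$. By the
first statement, no image of $N_S(P)$ under $\autf(S)$ lies in an essential
subgroup. So by Theorem \ref{t:AFT}, the extension is a restriction of an
element of $\autf(S)$. The last statement follows by the Frattini argument.
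\end{proof}

For $P\in\EE$, choose $\theta\in\Theta_P$ which normalizes $\Aut_S(P)$ and
induces the $\omega$-th power map on $P/(P\cap A)$. Extend it to $S$, and let
$\alpha_P\in\autf(S)$ be a power of the extension, with exponent a power of
$p$, which has order prime to $p$. By Lemma \ref{l:ess}, if $P$ has type
$t$, then $\alpha_P$ centralizes $Z/Z_0$ and acts as $\omega^t$ on $Z_0$. It
centralizes $Z$ if $t=0$, while $C_Z(\alpha_P)=D$ if $t=-1$.

Now assume that $A$ is essential, and set
\[ G=\autf(A),\qquad N=N_G(U),\qquad G_0=O^{p'}(G),\qquad C=C_A(G_0). \]
Thus $G=G_0N$, and $C$ is the largest $G$-invariant subgroup of $Z$. We will
use simplicity mostly through the following condition:
\begin{equation}\tag{$\dagger$}
\parbox{0.85\textwidth}{$A$ is essential and characteristic in $S$,
$pA\ne0$, $\EE\ne\varnothing$, and $C\le Z_0$. Also, $C=0$ if all members of
$\EE$ have type $0$.}
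\end{equation}

\begin{Prop}\label{p:dagger}
If $\calf$ is simple, $A$ is essential, and $pA\ne0$, then $(\dagger)$ holds.
\end{Prop}

\begin{proof}
Suppose $A'$ is a second abelian subgroup of index $p$. Then $Z=A\cap A'$ has
index $p^2$, so each essential subgroup $P$ is abelian of index $p$. Lemma
\ref{l:ess}(a), applied to whichever of $A,A'$ differs from $P$, shows that
$pP=pZ$. Thus $pZ=pA\ne0$ is characteristic in $S$ and in each essential
subgroup, contrary to Lemma \ref{l:notsimple}(a). So $A$ is characteristic,
and the same lemma shows that $\EE\ne\varnothing$.

By Lemmas \ref{l:extend} and \ref{l:notsimple}(a), a $G$-invariant subgroup
of $Z$ that is centralized by $\Theta_P$ for all $P\in\EE$ must be zero. So
$C=0$ if all members of $\EE$ have type $0$. Otherwise, $Z_0$ is a direct
summand of $Z$, and has an $N$-invariant complement $D$ since $N/U$ has order
prime to $p$. For each $P\in\EE$ of type $-1$, we have
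$D=C_Z(\alpha_P)=C_P(\Theta_P)$. Hence $C\cap D$ is $G$-invariant and
centralized by every $\Theta_P$, and so $C\cap D=0$. Since $C$ is invariant
under such an $\alpha_P$, we get $C=[\alpha_P,C]\le Z_0$.
\end{proof}

\section{Minimally active modules}\label{s:modules}

\begin{Not}\label{n:G}
Let $G$ be a finite group with a Sylow $p$-subgroup $U=\gen u$ of order $p$
that is not normal. Set $N=N_G(U)$ and $G_0=O^{p'}(G)$, and define
$r_g\in\F_p^\times$ for $g\in N$ by $gug^{-1}=u^{r_g}$. For a $\Z_pG$-module
$A$, we define $Z$, $S'$, $Z_0$, $Z_2$, and $C$ as in Section
\ref{s:essential}.

An $\F_pG$-module $V$ is \emph{minimally active} if $u$ has exactly one
Jordan block of size greater than $1$ on $V$; equivalently, if
$Z_0=C_V(U)\cap[U,V]$ has order $p$. In this case, let $s_g\in\F_p^\times$ be
the scalar by which $g\in N$ acts on $Z_0$, and set
\begin{gather*}
G^\vee=\{g\in N\mid [g,C_V(U)]\le Z_0\},\qquad
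\Delta=\F_p^\times\times\F_p^\times,\qquad
\Delta_t=\{(r,r^t)\mid r\in\F_p^\times\},\\
\mu\colon G^\vee\longrightarrow\Delta,\qquad \mu(g)=(r_g,s_g).
\end{gather*}
\end{Not}

If $V$ is faithful, then $\Ker(\mu)=U$. Indeed, an element $g\in\Ker(\mu)$ of
order prime to $p$ centralizes $U$ and $C_V(U)$, so $[g,V]$ is a
$U$-submodule without nonzero fixed points.

Set $\sigma=1+u+\dots+u^{p-1}$. It is convenient to replace $u-1$ by the
following classical element, on which $N$ acts by scalars. A hat denotes the
lifting of $\F_p^\times$ to the roots of unity in $\Z_p$, and $\zeta$ is a
primitive $p$-th root of unity.

\begin{Lem}\label{l:pi}
There is a unit multiple $\pi$ of $u-1$ in $\Z_pU$ such that
\[ \sigma=p+\pi^{p-1},\qquad \Z_pU=\Z_p[\pi]/(\pi\sigma),\qquad
g\pi g^{-1}=\widehat r_g\pi\quad(g\in N). \]
\end{Lem}

\begin{proof}
Identify $\Z_pU$ with the ring of pairs in $\Z_p\times\Z_p[\zeta]$ whose
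entries have the same residue in $\F_p$, where $u=(1,\zeta)$ and
$\sigma=(p,0)$. Since $-p/(\zeta-1)^{p-1}\equiv1$ modulo $\zeta-1$, the
discrete valuation ring $\Z_p[\zeta]$ has a uniformizer $\lambda$ with
$\lambda^{p-1}=-p$. The automorphism $\zeta\mapsto\zeta^r$ multiplies
$\lambda$ by a $(p-1)$-st root of unity congruent to $r$. Set
$\pi=(0,\lambda)$.
\end{proof}

\begin{Lem}\label{l:blocks}
Let $V$ be an indecomposable $\F_pG$-module.
\begin{enumerate}[\rm(a)]
\item All Jordan blocks of $u$ on $V$ of size less than $p$ have the same
size.
\item If $V$ is minimally active, then $C_V(G_0)\le Z_0$, and $V|_U$ is
either a single block of size less than $p$, or the sum of $\F_pU$ and a
trivial module.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a)} Since $[G:U]$ is prime to $p$, $V$ is a summand of
$\Ind_U^G(J)$ for a single block $J$. By the Mackey formula,
$\Ind_U^G(J)|_U$ is a sum of copies of $J$ and $\F_pU$.

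\step{(b)} The second assertion follows from (a). The subspace $C_V(G_0)\cap
Z_0$ is invariant under $G=G_0N$, and has a $G$-invariant complement $Y$ in
$C_V(G_0)$ by Maschke's theorem. Since $Y\cap\pi V=0$, $Y$ is a summand of
$V$ over $U$, and hence over $G$. So $Y=0$.
\end{proof}

\begin{Lem}\label{l:simple}
Let $V$ be minimally active, with $\sigma V\ne0$ and $C_V(G_0)=0$. Assume
that some $\alpha\in N$ of order prime to $p$, with $r_\alpha=\omega$,
centralizes $C_V(U)$. Then $V$ is simple, and $\alpha$ centralizes $V/\pi V$.
\end{Lem}

\begin{proof}
Choose an eigenvector $v$ of $\alpha$ with $\sigma v\ne0$. Then $V=J\oplus Y$,
where $J=\F_pU\cdot v$ is free and $Y\le C_V(U)$. Since $\alpha$ fixes
$\sigma v$, it fixes $v$. So it centralizes $V/\pi V$, and multiplies
$\pi^iv$ by $\omega^i$. For $z\in C_V(U)$, the sum $\sum_{g\in G_0/U}gz$ lies
in $C_V(G_0)=0$, and is congruent to $[G_0:U]z$ modulo $[G_0,V]$. Thus
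$C_V(U)\le[G_0,V]$.

Let $W\le V$ be a simple submodule. If $\sigma W\ne0$, then $V=W+C_V(U)$, so
$W\ge[G_0,V]\ge C_V(U)$ and $W=V$.

Suppose $\sigma W=0$. Since $C_V(G_0)=0$, $U$ acts nontrivially on $W$. By
Lemma \ref{l:blocks}, $W|_U$ is a single block, of size $e$ with $2\le e\le
p-1$. Its socle $Z_0$ is fixed by $\alpha$, so it is generated by an
eigenvector of $\alpha$ with eigenvalue $\omega^{1-e}=\omega^{p-e}\ne1$. That
eigenspace in $V$ is spanned by $\pi^{p-e}v$. Hence $W=\pi^{p-e}J$, and
$\sigma$ annihilates $V/W=J/W\oplus Y$. By Lemma \ref{l:blocks}(a),
$V/W=M_1\oplus M_2$ as a $G$-module, where $M_1$ has no block of size $1$ and
$U$ centralizes $M_2$. The image of $Y$ lies in $[G_0,V/W]\le M_1$ and is
fixed by $U$, so it lies in $\pi M_1\le J/W$. Thus $Y=0$. Now $V$ is
projective with simple socle $W$, and therefore has $W$ as a quotient. But
$\alpha$ acts trivially on $V/\pi V$ and nontrivially on $W/\pi W$, a
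contradiction.
\end{proof}

\begin{Defi}\label{d:models}
Let $V$ be a faithful, minimally active, indecomposable $\F_pG$-module of
dimension at least $p-1$. Let $0\ne V_0\le V$ be a submodule, of dimension
$d$, and let $2\le k\le\infty$ and $c\in\F_p$ be as in one of the rows of
Table \ref{tbl:models}. A $\Z_pG$-module $A$ \emph{has invariants}
$(V,V_0,k,c)$ if $\Omega_1(A)\cong V$, and $A|_U$ is isomorphic to the module
in the last column.
\end{Defi}

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|c|}\hline
&\dim(V)&k&V_0&c&A|_U\\\hline\hline
\textup{(a)}&p-1&<\infty&\textup{any}&0&\Z_pU/(\pi^m,\sigma)\\\hline
\textup{(b)}&\ge p&\le\infty&V&0&
(\Z_pU\oplus\Z_p^{\dim(V)-p})\otimes\Z/p^k\\\hline
\textup{(c)}&p-1&<\infty&d=1&c\ne0,\ (k,c)\ne(2,1)&
\Z_pU/(\pi^m,\sigma-c\pi^{m-1})\\\hline
\textup{(d)}&p-1&\infty&V&0&\Q_p(\zeta)/\Z_p[\zeta]\\\hline
\end{array} \]
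\caption{In rows (a) and (c), $m=(k-1)(p-1)+d$.}\label{tbl:models}
\end{table}

For any $m\ge2$ and any $c$, the ring $\Z_pU/(\pi^m,\sigma-c\pi^{m-1})$ has
order $p^m$, since multiplication by $p+\pi^{p-1}-c\pi^{m-1}$ on
$\Z_p[\pi]/(\pi^m)$ has determinant $p^m$. Its maximal ideal is $(\pi)$. In
rows (a) and (c), $p=-\pi^{p-1}(1-c\pi^{m-p})$ is a unit times $\pi^{p-1}$.
So in those rows, $A$ is uniserial, and
\[ A\cong(\Z/p^k)^d\oplus(\Z/p^{k-1})^{p-1-d},\qquad
\Omega_1(A)=\pi^{m-p+1}A,\qquad p^{k-1}A\cong V_0. \]
Also, $m\ge4$: we have $m\ge p$, and if $p=3$, then $V$ is simple (since $U$
is not normal) and $m=2k$. In rows (a), (c), and (d), $Z=Z_0$ and $Z_2\le
S'$. In row (b), $Z_0\le pZ$. In all rows, $S'$ is a uniserial
$\Z_p[\zeta]$-module with socle $Z_0$, and $Z_2\cap S'\cong C_p^2$.

\begin{Prop}\label{p:structure}
Let $G$ act faithfully on an abelian discrete $p$-toral group $A$, with
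$pA\ne0$, $|Z_0|=p$, and $C\le Z_0$. Let $\alpha\in N$ have order prime to
$p$, with $r_\alpha=\omega$. Assume either that $Z_0$ is a direct summand of
$Z$, or that $C=0$ and $\alpha$ centralizes $Z$. Then $A$ is one of the
modules of Definition \ref{d:models}.
\end{Prop}

\begin{proof}
Set $V=\Omega_1(A)$. By Lemma \ref{l:app}(b) and since $O_p(G)=1$, $V$ is
faithful. So $C_V(U)\cap\pi V=Z_0$, and $V$ is minimally active. If
$V=V_1\oplus V_2$, then $U$ centralizes one summand, say $V_2$, and $V_2\le
C\le Z_0\le\pi V\le V_1$. So $V$ is indecomposable. Note that $A/Z\cong S'$
is a torsion module over $\Z_pU/(\sigma)=\Z_p[\zeta]$ whose socle has order
$p$. It is thus cyclic or isomorphic to $\Q_p(\zeta)/\Z_p[\zeta]$.

\step{Case 1:} Assume $Z_0\nleq pZ$. Suppose $\sigma v\ne0$ for some $v\in
V$. Then $\sigma v=\pi^{p-1}v$ generates $Z_0$, and $v\notin Z+S'$ since
$\sigma(Z+S')=pZ$. So $v$ generates the module $A/Z$, and $pA=pZ$. This is a
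nonzero $G$-invariant subgroup of $Z$, hence equal to $Z_0$, a contradiction.
Thus $\sigma V=0$. By Lemma \ref{l:blocks}(b), $\Omega_1(Z)=C_V(U)=Z_0$, and
so $Z=Z_0$.

Now $\pi$ is locally nilpotent on $A$, with kernel of order $p$. If $A$ is
infinite, then $|\Ker(\pi^j)|=p^j$ for all $j$, so $A=\pi A=S'$ and we are in
row (d). If $|A|=p^m$, then $|A/\pi A|=p$, so $A$ is a cyclic module and
$Z=\pi^{m-1}A$. Since $\sigma A\le Z$, we have $\sigma=c\pi^{m-1}$ on $A$ for
some $c\in\F_p$, and hence $A\cong\Z_pU/(\pi^m,\sigma-c\pi^{m-1})$.
Conjugating this relation by $\alpha$ shows that $c=0$ or $m\equiv1$ (mod
$p-1$). As $p=c\pi^{m-1}-\pi^{p-1}$ is nonzero on $A$, we get $m\ge p$ and
$(m,c)\ne(p,1)$. So we are in row (a) or (c), with $V_0=p^{k-1}A$.

\step{Case 2:} Assume $Z_0\le pZ$. Then $C=0$ and $\alpha$ centralizes $Z$.
So $pA\nleq Z$, $pS'=\pi pA\ne0$, and hence $Z_0\le pS'$. Choose $z\in Z$ and
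$b\in S'$ with $pz=pb\ne0$. Then $v=z-b\in V$ and $\sigma v=pz\ne0$. By Lemma
\ref{l:simple}, $V$ is simple. So each subgroup $V\cap p^jA$ is $0$ or $V$,
and $A\cong(\Z/p^k)^{\dim(V)}$ for some $2\le k\le\infty$.

An embedding $\Z/p^k\to A$ whose image contains $v$ induces a $U$-map
$\Z_pU\otimes\Z/p^k\to A$. This is injective, since it is injective on the
socle. It splits, since its source is an injective module over
$(\Z/p^k)U$ (over $\Z_pU$ if $k=\infty$). The image contains $Z_0$, so $U$
centralizes the complementary summand, and we are in row (b).
\end{proof}

We now show that all of these modules exist.

\begin{Lem}\label{l:lift}
Let $K$ be a finite normal $p$-subgroup of a group $E$, and let
$\bar\rho\colon G\to E/K$ be a homomorphism. Then each lifting $\rho_N\colon
N\to E$ of $\bar\rho|_N$ extends to a lifting $G\to E$ of $\bar\rho$.
\end{Lem}

\begin{proof}
By lifting along the derived series of $K$, we can assume $K$ is abelian.
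Then $K$ is a $G$-module via $\bar\rho$. Since $U\cap gUg^{-1}=1$ for
$g\notin N$, the stable elements theorem \cite[III.10.3]{Brown} shows that
restriction $H^i(G;K)\to H^i(N;K)$ is bijective for $i\ge1$. The obstruction
in $H^2(G;K)$ to lifting $\bar\rho$ restricts to zero, so there is a lifting
$\rho$. Then $\rho_N=f\cdot\rho|_N$ for some $1$-cocycle $f$ on $N$.
Restriction is onto on $H^1$ and on coboundaries, so $f$ extends to a cocycle
$\tilde f$ on $G$. Take $\tilde f\cdot\rho$.
\end{proof}

\begin{Prop}\label{p:modules}
For each $(V,V_0,k,c)$ as in Definition \ref{d:models}, there is a
$\Z_pG$-module $A$ with these invariants, and it is unique up to isomorphism.
\end{Prop}

\begin{proof}
\textbf{Existence:} We first construct $A$ as an $N$-module. Write
$N=U\rtimes H$. For a character $\chi\colon H\to\F_p^\times$, let
$\Lambda_\chi=\Ind_H^N(\widehat\chi)$. This is $\Z_pU$, where $h\in H$
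multiplies $\pi^i$ by $\widehat\chi(h)\widehat r_h^{\,i}$.

If $\dim(V)=p-1$, then $V|_U$ is generated by an $H$-eigenvector, so
$V|_N\cong\Lambda_\chi/(p,\sigma)$ for some $\chi$. In row (d), take
$A=(\Lambda_\chi/(\sigma))\otimes\Z/p^\infty$. In rows (a) and (c), the ideal
in Table \ref{tbl:models} is $H$-invariant. Let $A$ be the quotient of
$\Lambda_\psi$ by this ideal, where $\psi$ is chosen so that $H$ acts via
$\chi$ on the generator $\pi^{m-p+1}$ of $\Omega_1(A)$. In row (b), an
$H$-eigenvector $v$ with $\sigma v\ne0$ generates a projective $N$-submodule.
So $V|_N\cong\Lambda_\chi/(p)\oplus Y$, where $Y$ is an $\F_p[N/U]$-module.
Lift $Y$ to a $\Z_p[N/U]$-lattice $\widehat Y$, and take
$A=(\Lambda_\chi\oplus\widehat Y)\otimes\Z/p^k$. In all cases, we can
identify $\Omega_1(A)=V$ as $N$-modules.

Assume $k<\infty$. Then $A$ is a sum of cyclic groups of orders $p^k$ and
$p^{k-1}$, and $p^{k-1}A=V_0$. So restriction maps $\Aut(A)$ onto the
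stabilizer of $V_0$ in $\GL(V)$, with kernel a $p$-group. By Lemma
\ref{l:lift}, the action of $N$ on $A$ extends to an action of $G$ which is
the given one on $V$. If $k=\infty$, this applies to each $\Omega_j(A)$. The
resulting nonempty finite sets of actions form an inverse system, and a point
in its limit is an action on $A$.

\step{Uniqueness:} For each module in the last column of Table
\ref{tbl:models}, every $U$-endomorphism of $\Omega_1(A)$ extends to $A$. In
row (b), this holds since endomorphisms of permutation modules lift from
$\F_p$ to $\Z_p$; in the other rows, since $\Omega_1(A)$ is cyclic over the
commutative ring $\Z_pU$. So if $A_1$ and $A_2$ have the same invariants, a
$G$-isomorphism $\Omega_1(A_1)\to\Omega_1(A_2)$ extends to a $U$-map
$\varphi\colon A_1\to A_2$. The average $[G:U]^{-1}\sum_{g\in G/U}g\varphi
g^{-1}$ is a $G$-map with the same restriction to $\Omega_1(A_1)$. It is
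therefore injective, and hence bijective.
\end{proof}

\section{Simple fusion systems over finite and infinite groups}
\label{s:simple}

Let $A$ be one of the modules of Definition \ref{d:models}, and set
$S=A\rtimes U$. The element $bu$ (for $b\in A$) has order $p$ exactly when
$\sigma b=0$. So the set of classes of complements is the $\F_p$-vector space
\[ \calx=\Ker(\sigma)/S'=H^1(U;A), \]
where $[U]=0$. Since $(bu)^r\equiv(rb)u^r$ modulo $S'$, an element $g\in N$
acts on $\calx$ as $r_g^{-1}$ times its action on $\Ker(\sigma)/S'$.

When $\mu(G^\vee)\ge\Delta_t$, we let $\alpha_t\in G^\vee$ be an element of
order prime to $p$ with $\mu(\alpha_t)=(\omega,\omega^t)$. Thus
$\mu^{-1}(\Delta_t)=U\gen{\alpha_t}$, and $\alpha_0$ centralizes $Z$ by Lemma
\ref{l:app}(b). The action on $\calx$ is as follows.
\begin{itemize}
\item In row (a), $\calx=A/\pi A\cong\F_p$. Since $Z_0=\pi^{m-1}A$, $g\in N$
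acts on $\calx$ as $s_gr_g^{-m}$. In particular, $\alpha_t$ acts as
$\omega^{t-m}$.
\item In row (b), $\Ker(\sigma)\le Z+S'$, so $\alpha_0$ acts as
$\omega^{-1}$.
\item In rows (c) and (d), $\calx=0$.
\end{itemize}

\begin{Defi}\label{d:datum}
A \emph{datum} $(G,A,I)$ consists of $G$ and $A$ as above, together with a
pair $I=(I_{-1},I_0)$ of disjoint $N$-invariant subsets of $\calx$. We require
that the set $\tau=\{t\mid I_t\ne\varnothing\}$ be nonempty, that
$\tau=\{0\}$ in row (b), and that for each $t\in\tau$,
$\mu(G^\vee)\ge\Delta_t$ and $\alpha_t$ fix each point of $I_t$. Set
$\Delta_\tau=\prod_{t\in\tau}\Delta_t$.
\end{Defi}

The condition on $\alpha_t$ says that $I_t=\{0\}$, unless we are in row (a)
and $m\equiv t$ (mod $p-1$). Given a datum, set
\[ \EE=\{P_t(X)\mid t\in\tau,\ [X]\in I_t\}. \]
For $P=P_t(X)\in\EE$, set $Q=Q_t(X)$. This depends only on $P$: in row (b),
only one class $[X]$ occurs, while $Q=P$ in the other rows. If $t=-1$, then
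$P\cong C_p^2$, and we set $\Theta_P=\SL(P)$. If $t=0$, then $Q$ is
extraspecial of order $p^3$ and exponent $p$, and $P=ZQ$; we let $\Theta_P$
be the group of automorphisms of $P$ that centralize $Z$ and normalize $Q$.
In both cases, $\Theta_P/\Inn(P)\cong\SL_2(p)$. Also, $N_S(P)/P\cong(P\cap
S')/\pi(P\cap A)$ has order $p$, and $\Aut_S(P)$ is a Sylow $p$-subgroup of
$\Theta_P$.

Let $\Gamma\le\Aut(S)$ be the group of automorphisms induced by $A\rtimes N$.
Define $\calf(G,A,I)$ to be the fusion system over $S$ generated by $\Gamma$,
by $G\le\Aut(A)$, and by the groups $\Theta_P$ for $P\in\EE$.

\begin{Prop}\label{p:construct}
The fusion system $\calf=\calf(G,A,I)$ is saturated, $\autf(S)=\Gamma$,
$\autf(A)=G$, and the set of essential subgroups is $\EE\cup\{A\}$.
\end{Prop}

\begin{proof}
We apply Theorem \ref{t:sat} with $\calk=\EE\cup\{A,S\}$. The group $\Gamma$
permutes $\EE$ and the $\Theta_P$. No member of $\EE\cup\{A\}$ contains
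another: if $P_{-1}(X)\le P_0(X')$ with both in $\EE$, then $Z_2\le S'$, so
$[X]=[X']\in I_{-1}\cap I_0$. Hence $\calk$ is invariant under
$\calf$-conjugacy, $\autf(S)=\Gamma$, and $\autf(A)=G$. Likewise, for
$P\in\EE$, each morphism defined on $P$ is an element of $\Theta_P$ followed
by an element of $\Gamma$. So $\autf(P)=\Theta_PK_P$, where
$K_P=N_\Gamma(P)|_P$.

Clearly $A$ and $S$ are fully automized and receptive. If
$P=P_t(X)\in\EE$, then $\Aut_S(P)$ is a Sylow subgroup of $\Theta_P$ and a
normal Sylow subgroup of $K_P$, so $P$ is fully automized. Since $\alpha_t$
fixes $[X]$, some element of $A\alpha_t$ normalizes $X$. Its restriction to
$P$ lies in $\Theta_P$, and together with $\Aut_S(P)$ generates
$N_{\Theta_P}(\Aut_S(P))$. Thus $N_{\autf(P)}(\Aut_S(P))=K_P$. Since
$|N_S(P)/P|=p$, this shows that $P$ is receptive. For infinite $S$, the
$p$-th powers of elements of $P$ lie in $Z$, so $P^\bullet\le P\cdot
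C_A(U)=P$; and $A^\bullet=A$, $S^\bullet=S$.

Let $Y\notin\calk$ be centric. Then $Z\le Y\nleq A$. If $Y<P\in\EE$, then $P$
has type $0$ and $Y$ is $\Theta_P$-conjugate to $Z_2<A$, which is not
centric. So $Y$ lies in no member of $\EE\cup\{A\}$, and all morphisms defined
on $Y$ are restrictions of elements of $\Gamma$. Hence
$1\ne\Out_S(Y)\nsg\outf(Y)$. So $\calf$ is saturated, and $Y$ is not
essential.
\end{proof}

The following conditions on a datum will decide simplicity.
\begin{enumerate}[\bf(S1)]
\item $G=G_0\cdot\mu^{-1}(\Delta_\tau)$.
\item If $\tau=\{0\}$, then $V$ has no $1$-dimensional submodule.
\item If $k<\infty$, then $[G,V_0]=V_0$.
\end{enumerate}

\begin{Prop}\label{p:recognize}
Each saturated fusion system $\calf$ that satisfies $(\dagger)$ is isomorphic
to $\calf(G,A,I)$ for some datum that satisfies \textup{(S2)}, where
$G=\autf(A)$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:ess}, Proposition \ref{p:structure} applies with
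$\alpha=\alpha_P|_A$ for $P\in\EE$. So $A$ is as in Table \ref{tbl:models}.
In row (b), $Z_0$ is not a summand of $Z$, so all members of $\EE$ have type
$0$. In the other rows, $Z=Z_0$, so $D=1$ in Lemma \ref{l:ess}(a).

The classes of complements form a nonempty affine space over $H^1(U;A)$. The
group $\outf(S)$ acts affinely on it and has order prime to $p$, so it fixes
some class $[X]$. Then $\autf(S)=\Aut_A(S)\cdot N_{\autf(S)}(X)$. Restriction
to $A$ maps the second factor injectively to $N$, and is onto by the
extension axiom. So we can identify $S=A\rtimes U$ in such a way that
$\autf(S)=\Gamma$.

Let $I_t$ be the set of classes of members of $\EE$ of type $t$. These sets
are $N$-invariant, and are disjoint by Lemma \ref{l:extend}. If $P\in\EE$ has
type $t$, then $\alpha_P|_A$ is a possible choice of $\alpha_t$, and it fixes
the class of $P$ since $\alpha_P$ normalizes $[\Theta_P,P]$. So $(G,A,I)$ is a
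datum, and $\calf=\calf(G,A,I)$ by Theorem \ref{t:AFT} and Lemmas \ref{l:ess}
and \ref{l:extend}. A $1$-dimensional submodule of $V$ lies in $C$, and (S2)
follows.
\end{proof}

\begin{Prop}\label{p:simple}
Let $(G,A,I)$ be a datum that satisfies \textup{(S2)}. Then
$\calf=\calf(G,A,I)$ is simple if and only if \textup{(S1)} and \textup{(S3)}
hold. In row \textup{(b)}, $V$ is simple. In rows \textup{(b)} and
\textup{(d)}, $\calf$ has no proper nontrivial strongly closed subgroup.
\end{Prop}

\begin{proof}
In row (b), $C=0$ by (S2) and Lemma \ref{l:blocks}(b). So $V$ is simple by
Lemma \ref{l:simple}, and $[G_0,A]=A$. In the other rows, $C\le Z=Z_0$, and
$C=0$ if $\tau=\{0\}$. In row (d), $A=S'$. In rows (a) and (c),
multiplication by $p^{k-1}$ induces an isomorphism $A/\pi A\cong V_0/\pi
V_0$. So in every row, (S3) is equivalent to $[G,A]=A$.

\step{Step 1:} Let $T\ne1$ be strongly closed. Then $T\cap A$ is
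$G$-invariant, and $T\ge S'$ if $T\nleq A$. Suppose $T\cap A\le Z$. Since
$S'\nleq Z$, this forces $T\le A$, and so $T=C=Z_0$ and $-1\in\tau$. But $Z_0$
is not invariant under $\Theta_P$ for $P$ of type $-1$.

So $T$ contains some $z\in Z_2\sminus Z$, and contains $Z_0=\gen{\pi z}$. By
applying $\Theta_P$, we see that $T$ contains the subgroup $Q$ of each
$P\in\EE$. Hence $T\ge S'$, and so $T\ge[G_0,A]$. Thus either $T=S$, or we
are in row (a) or (c) and $T\cap A=S'$. In the second case, each $P\in\EE$
lies in $T$, and $N_A(P)\le\Ker(\pi^3)\le S'$ since $m\ge4$. So in both
cases, $N_S(P)\le T$ for all $P\in\EE$.

\step{Step 2:} Assume (S1) and (S3), and let $\cale\nsg\calf$ be a normal
subsystem over $T\ne1$. Let $P\in\EE$ have type $t$. By Step 1, $P$ is
centric and fully normalized in $\cale$, and $\Aut_\cale(P)$ is a normal
subgroup of $\autf(P)$ containing $\Aut_S(P)$. So $\Aut_\cale(P)\ge\Theta_P$,
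and $P$ is essential in $\cale$. By Lemma \ref{l:extend}, applied to $\cale$
and $T\cap A$, the element $\theta\in\Theta_P$ chosen after that lemma extends
to an element of $\Aut_\cale(T)$. Since $T$ lies in no member of
$\EE\cup\{A\}$, this is the restriction of some $\beta\in\Gamma$. Then
$\mu(\beta|_A)=(\omega,\omega^t)$, and so $\beta|_A\in U\alpha_t$.

If $T=S$, then $\Aut_\cale(A)$ contains $\alpha_t$ for each $t\in\tau$, and
contains $G_0$ since it is normal in $G$. So $\Aut_\cale(A)=G$ by (S1). Then
$\Aut_\cale(S)=\Gamma$ by the extension axiom, and $\cale=\calf$ by the
Frattini condition.

Suppose $T<S$. All complements in $T$ have the same class, so $\tau=\{t\}$.
Also, $S'$ is $G$-invariant, and by (S1) and (S3), $\beta$ acts nontrivially
on $A/S'$. On the other hand, for $a\in A$,
\[ c_{\beta(a)-a}|_T=[\beta|_T,c_a|_T]\in\Aut_\cale(T)\cap\Aut_S(T)=\Inn(T), \]
since $\Aut_\cale(T)\nsg\autf(T)$ and $\Out_\cale(T)$ has order prime to $p$.
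As $C_S(T)\le T$, we get $\beta(a)-a\in T\cap A=S'$, a contradiction. So
$\calf$ is simple.

\step{Step 3:} Conversely, assume $\calf$ is simple, and set
$G_1=G_0\mu^{-1}(\Delta_\tau)\nsg G$. Then $(G_1,A,I)$ is a datum (in row (b),
$V|_{G_1}$ is simple by Lemma \ref{l:simple}). So $\calf_1=\calf(G_1,A,I)$ is
a saturated subsystem over $S$. It is normalized by $\Gamma$, and together
with $\Gamma$ it generates $\calf$, since $G=G_1N$. Hence $\calf_1$ is
normal, and $G_1=G$.

Suppose $[G,A]\ne A$. Then we are in row (a) or (c), and $[G,A]=S'$. Each
$\alpha_t$ acts on $\calx$ as $\omega^{-1}$, so $I_{-1}\cup I_0=\{0\}$. Thus
$[G,A]$, $[\Gamma,S]$, and all $[\Theta_P,P]$ lie in the proper subgroup
$S'U$. This contradicts Lemma \ref{l:notsimple}(b).
\end{proof}

For $i\in\calx$, let $\calh_i$ and $\calb_i$ be the sets of subgroups
$P_{-1}(X)$ and $P_0(X)$, respectively, with $[X]=i$. In row (a), we identify
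$\calx=\F_p$, and set $\calh_*=\bigcup_{i\ne0}\calh_i$ and
$\calb_*=\bigcup_{i\ne0}\calb_i$. The cases in Table \ref{tbl:cases} are
labelled as in \cite{OR}.

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|c|}\hline
&\textup{row of Table \ref{tbl:models}}&d&\EE&\tau&\Delta_\tau\\\hline\hline
\textup{(i)}&\textup{(a)}&p-1&\calh_0\cup\calb_*&\{-1,0\}&\Delta\\\hline
\textup{(ii)}&\textup{(a)}&p-2&\calb_0\cup\calh_*&\{-1,0\}&\Delta\\\hline
\textup{(iii$'$)}&\textup{(a)}&p-2&\bigcup_{i\in I}\calh_i&\{-1\}&
\Delta_{-1}\\\hline
\textup{(iii$''$)}&\textup{(a), (c), (d)}&&\calh_0&\{-1\}&\Delta_{-1}\\\hline
\textup{(iv$'$)}&\textup{(a)}&p-1&\bigcup_{i\in I}\calb_i&\{0\}&
\Delta_0\\\hline
\textup{(iv$''$)}&\textup{(a), (b), (d)}&&\calb_0&\{0\}&\Delta_0\\\hline
\end{array} \]
\caption{Here $I\subseteq\F_p$ is nonempty, and invariant under
multiplication by $s_gr_g^{-m}$ for all $g\in N$.}\label{tbl:cases}
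\end{table}

\begin{Th}\label{ThA}
Let $p$ be an odd prime.
\begin{enumerate}[\rm(a)]
\item Let $\calf$ be a simple fusion system over a nonabelian discrete
$p$-toral group $S$, finite or infinite. Assume that $A<S$ is abelian of
index $p$, essential, and not elementary abelian. Set $G=\autf(A)$,
$U=\Aut_S(A)$, and $V=\Omega_1(A)$. Then $S$ splits over $A$, $U$ is a
nonnormal Sylow subgroup of $G$, $\Aut_G(U)=\Aut(U)$, and restriction is an
isomorphism $G\cong\autf(V)$. The module $V$ is faithful, minimally active,
and indecomposable, and $A$ has invariants $(V,V_0,k,c)$ as in Table
\ref{tbl:models}. In particular, $\rk(A)\ge p-1$; $A$ is a discrete $p$-torus
if it is infinite; and otherwise, it has exponent $p^k$ and $V_0=p^{k-1}A$.
Furthermore,
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{one of the cases in Table \ref{tbl:cases} holds,
$\mu(G^\vee)\ge\Delta_\tau$, and conditions \textup{(S1)--(S3)} are
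satisfied.}
\end{equation}
If $\rk(A)\ge p$, then $V$ is simple.

\item Conversely, let $G$ be as in Notation \ref{n:G}, let $(V,V_0,k,c)$ be
as in Definition \ref{d:models}, and choose an entry $\EE$ in Table
\ref{tbl:cases} such that $(*)$ holds. Then there is a simple fusion system
over $A\rtimes U$, for some module $A$ with these invariants, in which $A$ has
automizer $G$ and the set of essential subgroups is $\EE\cup\{A\}$. Any two
simple fusion systems with these properties are isomorphic.
\end{enumerate}
\end{Th}

\begin{proof}
We first check that Table \ref{tbl:cases} lists exactly the possible pairs
$(I_{-1},I_0)$ in a datum satisfying (S2). In row (a), $m\equiv d$ (mod
$p-1$). In row (c), (S2) excludes $\tau=\{0\}$. This settles the cases where
$|\tau|=1$. If $|\tau|=2$, then $\calx\ne0$, so we are in row (a). Also,
$\mu(G^\vee)=\Delta$, so $N$ is transitive on $\calx\sminus\{0\}$. Thus one
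set $I_t$ is $\calx\sminus\{0\}$, with $m\equiv t$, and the other is $\{0\}$.
This gives (i) and (ii).

\step{(a)} Apply Propositions \ref{p:dagger}, \ref{p:recognize}, and
\ref{p:simple}. The element $\alpha_t$ generates $\Aut(U)$. Since $V\nsg S$ is
fully normalized and $C_S(V)=A$, each element of $\autf(V)$ extends to $A$; so
$G\cong\autf(V)$.

\step{(b)} Existence follows from Propositions \ref{p:modules},
\ref{p:construct}, and \ref{p:simple}. Any other such system has the form
$\calf(G,A',I)$ by Propositions \ref{p:dagger} and \ref{p:recognize}, and
$A'\cong A$ by Proposition \ref{p:modules}. In row (a), after multiplying
this isomorphism by a scalar, we can assume it respects the identifications
$\calx=\F_p$. It then induces an isomorphism of fusion systems.
\end{proof}

\section{Compact Lie groups and $p$-compact groups}\label{s:pcg}

We use the following facts. Here, $X$ is a connected $p$-compact group, $A$
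is its discrete maximal torus, $W$ is its Weyl group, and
$L=\Hom(\Z/p^\infty,A)$.
\begin{enumerate}[\bf(P1)]
\item Compact Lie groups and $p$-compact groups have saturated fusion systems,
and a connected Lie group has the same one as its $p$-completion. In that of
$X$, the identity component of $S$ is $A$, its automizer is $W$, and $S/A$ is
a Sylow $p$-subgroup of $W$ \cite[\S\S\,9--10]{BLO1}.

\item The group $W$ acts faithfully on $L$ and is generated by
pseudoreflections, and each element of $S$ is conjugate into $A$ \cite[5.6,
8.11, 9.7]{DW}.

\item Each irreducible finite pseudoreflection group over $\Q_p$ is the Weyl
group of a unique $X$ with $C_A(W)=0$. If it is not defined over $\Q$, then
each elementary abelian $p$-subgroup of $X$ is conjugate into $A$
\cite[Theorems 1.1, 1.2, 1.8, 11.1]{AGMV}.

\item By the list in \cite{CE}, the irreducible finite pseudoreflection groups
over $\Q_p$ with a nonnormal Sylow $p$-subgroup of order $p$ are the groups in
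Table \ref{tbl:pcg}, together with the monomial groups $G(e,f,n)$ for $f\mid
e\mid(p-1)$, $f<e$, and $p\le n<2p$.
\end{enumerate}

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|}\hline
\textup{conditions}&\rk(A)&G&\EE&\textup{group}\\\hline\hline
p\ge5&p-1&\Sigma_p&\calh_0&\PSU(p)\\\hline
p<n<2p&n-1&\Sigma_n&\calb_0&\PSU(n)\\\hline
p\le n<2p,\ n\ge4&n&C_2^{n-1}\rtimes\Sigma_n&\calb_0&\PSO(2n)\\\hline
p\le n<2p,\ 2<e\mid(p-1)&n&C_e^{n-1}\rtimes\Sigma_n&\calb_0&X(e,e,n)\\\hline
p=5,\ n=6,7&n&W(E_n)&\calb_0&E_n\\\hline
p=7,\ n=7,8&n&W(E_n)&\calb_0&E_n\\\hline
p=3&2&\GL_2(3)&\calb_0&X_{12}\\\hline
p=5&4&(4\circ2^{1+4}).\Sigma_5&\calb_0&X_{29}\\\hline
p=5&4&(4\circ2^{1+4}).\Sigma_6&\calb_0&X_{31}\\\hline
p=7&6&6.\PSU_4(3).2&\calb_0&X_{34}\\\hline
\end{array} \]
\caption{The $p$-compact groups $X(e,e,n)$ and $X_j$ have as Weyl groups
$G(e,e,n)$ and the $j$-th Shephard--Todd group.}\label{tbl:pcg}
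\end{table}

\begin{Th}\label{ThB}
Each group in the last column of Table \ref{tbl:pcg} has a simple fusion
system, with $A$, $G$, and $\EE$ as shown. Up to isomorphism, these are the
only systems in Theorem \ref{ThA} with $A$ infinite that are fusion systems of
compact Lie groups or of $p$-compact groups.
\end{Th}

\begin{proof}
Consider first any datum with $k=\infty$ that satisfies (S2). Then
$\tau=\{t\}$ for some $t$. Determinants on $L$ are $(p-1)$-st roots of unity,
so they are trivial on $G_0$ and can be computed on $V\cong L/pL$. On the
Jordan block $V$ (in row (d)) or $\pi V$ (in row (b)), $\alpha_t$ has each
element of $\F_p^\times$ as eigenvalue exactly once. In row (b), it
centralizes $V/\pi V$ by Lemma \ref{l:simple}. Hence $\det(\alpha_t)=-1$.

\step{Step 1:} Let $\calf$ be as in Theorem \ref{ThA}, with $A$ infinite. If
$\calf$ is the fusion system of a compact Lie group or $p$-compact group $X$,
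then the kernel of $S\to\pi_0(X)$ is strongly closed and contains $A$. So it
is $S$ by Proposition \ref{p:simple}. In the $p$-compact case, $S$ maps onto
$\pi_0(X)$, so $X$ is connected. In the Lie case, the fusion system of the
identity component is normal in $\calf$ by the Frattini argument, and hence
equals $\calf$. So we can assume that $X$ is a connected $p$-compact group,
with Weyl group $G$.

The $U$-module $L\otimes\Q$ has only one nontrivial irreducible summand. Since
$C$ is finite, it follows that $L\otimes\Q$ is irreducible over $G$. Also,
$C_A(G)=0$: we have $C\le Z_0$, and if $C\ne0$, then $t=-1$ and $\alpha_{-1}$
acts nontrivially on $C$. By (P3) and (P4), it remains to exclude
$G=G(e,f,n)$ for $f<e$. By (S1), $G/G_0$ is cyclic and $\det(G)=\{\pm1\}$. The
sign of the permutation and the product of the nonzero entries map
$G(e,f,n)$ onto $C_2\times C_{e/f}$, so $e/f$ is odd. All $(e/f)$-th roots of
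unity are determinants, so $e/f\le2$. Thus $f=e$.

\step{Step 2:} Let $\calf$ be the fusion system of a group in the table. Then
$A$ is essential by (P1), $\EE\ne\varnothing$ by (P2), and $C_A(G)=0$. In each
case, $[G:G_0]=2$. This is clear for $\Sigma_n$ and $G(e,e,n)$. Each of the
other groups is generated by one conjugacy class of reflections of order $2$,
and $G_0Z(G)$ has index at most $2$; so $G/G_0$ is abelian, and has order $2$.

Each pseudoreflection $s\in G$ lies outside $G_0$, and hence inverts $C$. If
$C\ne0$, then $[s,V]=\Omega_1(C)$ for all such $s$, so $G$ centralizes
$V/\Omega_1(C)$, and $G_0$ is a $p$-group, which is false. Thus $C=0$, and
$(\dagger)$ holds. By Proposition \ref{p:recognize}, $\calf=\calf(G,A,I)$ for
a datum satisfying (S2). Since $\det(\alpha_t)=-1$, (S1) also holds, and
$\calf$ is simple by Proposition \ref{p:simple}.

It remains to find $t$. If $\rk(A)\ge p$, then $t=0$. For $\PSU(p)$, the
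subgroup $Z_0$ of $V=\F_p^p/\gen{(1,\dots,1)}$ is spanned by $(1,2,\dots,p)$,
so $\mu(N)=\Delta_{-1}$ and $t=-1$. For the four groups $X_j$, a subgroup
$P_{-1}(X)\cong C_p^2$ is conjugate into $A$ by (P3), and hence is not
centric. So $t=0$.
\end{proof}

\section{Examples, and comparison with the original statements}
\label{s:examples}

For finite $A$, the statement in \cite{OR} records the annihilator
$\Ker(\Psi)\le\Z_pU$ of an element of $A\sminus(Z+S')$. This is
$(p^k,\sigma,p^{k-1}(u-1)^d)$ in row (a), and $(p^k)$ in row (b). In row (c),
we have $\pi^{m-1}=(-p)^{k-2}(\sigma-p)$ in $\Z_pU$, and $p\sigma=0$ on $A$.
So by comparing indices, the annihilator is
\[ (p^k,\,p^{k-1}-\ell\sigma),\qquad\textup{where}\qquad
\ell=\begin{cases}(-1)^{k-1}c^{-1}&\textup{if $k\ge3$}\\
1-c^{-1}&\textup{if $k=2$.}\end{cases} \]
As $c$ varies, $\ell$ takes all values in $\F_p^\times$, except for $\ell=1$
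when $k=2$. With this dictionary, $(*)$ is the condition $(*_{\textup{fin}})$
of \cite{OR}.

For infinite $A$, we have $A=Z+S'$, so $\calh_0$ and $\calb_0$ are the sets
called $\calh$ and $\calb$ in \cite{OR}. The condition $(*_\infty)$ there
refers to the group of those $g\in N$ that centralize $Z/Z_0$. In row (d),
this is our $G^\vee$. In row (b), $Z$ is divisible, so this group is
$C_N(Z)=\mu^{-1}(\Delta_0)$. Thus $(*)$ becomes $(*_\infty)$.

Two points that are explicit in Theorem \ref{ThA} are not spelled out in
\cite[Theorem A]{OR}. The first is that $c$ (equivalently, $\Ker(\Psi)$) must
be among the properties fixed in the uniqueness statement.

\begin{Ex}
Let $p\ge5$. Let $\Sigma_p\times\F_p^\times$ act on the space $V<\F_p^p$ of
vectors with coordinate sum zero, and let $V_0$ be the line of constant
vectors. Set $G=A_p\cdot\mu^{-1}(\Delta_{-1})$. For each finite $k\ge2$, case
(iii$''$) gives a simple fusion system for every permitted value of $c$, all
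with the same $G$, $V$, $V_0$, $k$, and $\EE=\calh_0$. They are not all
isomorphic, since $S\sminus A$ consists of elements of order $p$ only when
$c=0$.
\end{Ex}

The second point is the invariance of $I$ in cases (iii$'$) and (iv$'$). It
is necessary because $\autf(S)$ permutes the essential subgroups, and it is a
real restriction.

\begin{Ex}
Let $p=3$, $G=\GL_2(3)$, and $V=V_0=\F_3^2$, and let $k$ be finite. The other
conditions of case (iv$'$) hold, and $-1\in N$ acts as $-1$ on $\calx$. So $I$
can be $\{0\}$, $\{1,2\}$, or $\F_3$, but not $\{1\}$.
\end{Ex}

\appendix
\section{Background on groups}

\begin{Lem}\label{l:app}
Let $P$ be a discrete $p$-toral group.
\begin{enumerate}[\rm(a)]
\item If $B\nsg P$ has finite index, then the automorphisms of $P$ that
centralize $B$ and $P/B$ form a $p$-group.
\item Assume $P$ is abelian, and $\alpha\in\Aut(P)$ has finite order prime to
$p$. Then $P=C_P(\alpha)\times[\alpha,P]$, and $\alpha=1$ if it centralizes
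$\Omega_1(P)$.
\item If a finite group $H$ has abelian Sylow $p$-subgroups, then $O_p(H)$ is
the intersection of two of them.
\item Any two distinct Sylow $p$-subgroups of $\GL_2(p)$ generate
$\SL_2(p)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The group in (a) embeds in the group of maps $P/B\to Z(B)$. Point (b) is
\cite[Theorems 5.2.3 and 5.2.4]{Go}, applied to the subgroups $\Omega_j(P)$.
Point (c) is Brodkey's theorem \cite{Br}. In (d), the two subgroups are the
upper and lower unitriangular groups with respect to a suitable basis.
\end{proof}

\end{document}
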